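\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage[colorlinks=true, linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{const}[thm]{Construction}

\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\bF{\mathbb F}
\newcommand\Ga{\widehat{\mathbb G}_a}
\newcommand\Gm{\widehat{\mathbb G}_m}
\newcommand\fa{\mathfrak a}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}

\title{Multiplicative preprojective algebras and formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
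We determine, for every quiver and every field, whether the completed multiplicative and additive preprojective algebras are isomorphic. To do so, we attach a preprojective algebra to any one-dimensional formal group. For a wild quiver, this algebra determines the formal group, and these algebras are exactly the integral forms of the additive one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In their work on the Deligne--Simpson problem, Crawley-Boevey and Shaw attached to every quiver a multiplicative version of its preprojective algebra \cite{CBS}. These algebras also describe microlocal sheaves on nodal curves \cite{BK} and Fukaya categories of plumbings \cite{EL2}. A basic question is whether they reduce to the additive ones near the origin. In this article, we answer this question for all quivers and all fields.

We start with the definitions. Let $Q$ be a finite connected quiver; loops and multiple arrows are allowed. Its double $\overline{Q}$ has a reverse arrow $a^*$ for each arrow $a$ of $Q$. Put $a^{**}=a$, $\eps(a)=1$ and $\eps(a^*)=-1$. Let $P$ be the path algebra of $\overline{Q}$ over a commutative ring, completed at the ideal $J$ generated by the arrows. Set
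\[
\mu=\sum_{a\in \overline{Q}}\eps(a)aa^*, \qquad \rho=\prod_{a\in \overline{Q}}(1+aa^*)^{\eps(a)},
\]
where the product is taken in some fixed order. The \emph{completed additive} and \emph{completed multiplicative preprojective algebras} are the quotients by closed ideals
\[
\Pi(Q)=P/(\mu), \qquad \Lambda(Q)=P/(\rho-1).
\]

We call $Q$ \emph{wild} if it is neither Dynkin nor extended Dynkin. Otherwise, a prime is \emph{bad} for $Q$ if it appears in the following list, and \emph{good} if it does not:
\[
D_n, \widetilde{D}_n\colon\ 2, \qquad E_6, E_7, \widetilde{E}_6, \widetilde{E}_7\colon\ 2,3, \qquad E_8, \widetilde{E}_8\colon\ 2,3,5.
\]

\begin{exam}[Known cases]\label{known}
\
\begin{enumerate}
    \item Over a field of characteristic $0$, one has $\Lambda(Q)\cong\Pi(Q)$ for every $Q$; see \cite{CB}, and also \cite{EL1, KS}. The comparison involves the exponential series, so it does not reduce modulo $p$.
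    \item For a Dynkin quiver, the two algebras are isomorphic in characteristic $p$ exactly when $p$ is good. This is due to Kaplan \cite{Kap}, after work of Shaw \cite{Sha} and Etg\"u--Lekili \cite{EL1} in types $A$ and $D$.
\end{enumerate}
\end{exam}

To our knowledge, the general case in positive characteristic has remained open. Here is the answer.

\begin{thm}\label{main}
Let $k$ be a field of characteristic $p>0$. The $k$-algebras $\Lambda(Q)$ and $\Pi(Q)$ are isomorphic if and only if $Q$ is Dynkin or extended Dynkin and $p$ is good for $Q$.

Their quotients by $J^{2p}$ are always isomorphic. When the algebras are not isomorphic, neither are their quotients by $J^{2p+1}$.
\end{thm}

In particular, a single wild quiver, even a tree, gives non-isomorphic algebras in \emph{every} positive characteristic. The reason is that the algebras remember the formal groups $\Ga$ and $\Gm$. For any one-dimensional commutative formal group law $F$, we construct an \emph{$F$-preprojective algebra} $\Pi_F(Q)$, with
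\[
\Pi_{\Ga}(Q)=\Pi(Q), \qquad \Pi_{\Gm}(Q)=\Lambda(Q).
\]
An isomorphism between such algebras is called \emph{strict} if it fixes the vertex idempotents and is the identity on $J/J^2$.

\begin{thm}[Recovering the formal group]\label{recover}
Let $Q$ be wild, and let $F$, $G$ be formal group laws over a commutative ring $R$.
\begin{enumerate}
    \item $\Pi_F(Q)$ and $\Pi_G(Q)$ are strictly isomorphic if and only if $F$ and $G$ are.
    \item If $R$ is a field, then $\Pi_F(Q)\cong \Pi_G(Q)$ as $R$-algebras if and only if $F\cong G$.
\end{enumerate}
\end{thm}

By a \emph{relation} we mean an element $r\in P$ that commutes with the vertex idempotents and satisfies $r\equiv\mu \bmod J^3$.

\begin{thm}[Integral forms]\label{forms}
Let $Q$ be wild, and let $R$ be a domain with fraction field $K$ of characteristic $0$. Then $F\mapsto \Pi_F(Q)$ is a bijection between the strict isomorphism classes of
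\begin{itemize}
    \item formal group laws over $R$, and
    \item algebras $P_R/(r)$, with $r$ a relation, such that $P_K/(r)\cong P_K/(\mu)$ over $K$.
\end{itemize}
\end{thm}

This may be compared with Van den Bergh's structure theorem for complete Calabi--Yau algebras in characteristic $0$ \cite{VdB}, which in dimension two produces only the additive relation.

Let us outline the proofs. Write $|x|$ for the class of $x\in P$ modulo commutators. Over $\bQ$, one has
\[
|\mu|=0, \qquad |\log\rho|=0.
\]
We define $\Pi_F(Q)$ by a relation $r$ with $|\ell_F(r)|=0$, where $\ell_F$ is the logarithm of $F$. The first point is that this equation can be written without denominators, using the Frobenius operators on curves in $F$ (Construction \ref{F-trace}). It then makes sense over any ring, and its solution is unique up to a change of variables.

Changing $F$ in degree $p^h$ changes the equation by a multiple of $|\mu^{p^h}|/p$. These classes are already known. Hesselholt and Rains conjectured, and Schedler proved \cite{Sch}, that for a wild quiver they account for all the torsion in the zeroth Hochschild homology of the preprojective algebra over $\bZ$. Schedler's computation (Theorem \ref{Schedler}) is our main external input, and our results identify these classes with the moduli of formal groups. The idea of separating the two algebras by zeroth Hochschild homology is taken from Kaplan's treatment of the Dynkin case \cite{Kap}.

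We do not discuss isomorphisms between the uncompleted algebras.

\subsection*{Notation}
Base rings are commutative, and formal group laws are commutative of dimension one. We write $P_R$ when the base ring matters. The notation $(r)$ means the closed two-sided ideal. A congruence \emph{modulo degree $n$} ignores terms of degree $\geq n$.

The vertex idempotents are $e_i$, an arrow $a$ lies in $e_{h(a)}Pe_{t(a)}$, and $\mu_i=e_i\mu$. Elements of $e_{h(a)}Pe_{t(a)}$ are said to be \emph{parallel} to $a$, and elements of $\bigoplus_i e_iPe_i$ are called \emph{diagonal}. The degree of a path is its length.

A \emph{cycle} is a closed path up to rotation. A cycle of positive length is \emph{primitive} if it is not a proper power. The quotient $P_\natural$ of $P$ by the closed span of commutators is the product of copies of $R$ indexed by cycles, and $x\mapsto |x|$ is the projection. Finally,
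\[
H_n\coloneqq (P_{\bZ,\natural})_n\big/\{\,|x\mu| : x \text{ diagonal of degree } n-2\,\}.
\]
Thus $H_n\otimes R$ is the degree $n$ part of the zeroth Hochschild homology of the graded preprojective algebra over $R$.

\section{Formal groups and traces}
\subsection{Formal group laws}
We collect some standard facts; see \cite{Laz, Haz}. For $m\geq 2$, let $\nu(m)=p$ if $m$ is a power of a prime $p$, and $\nu(m)=1$ otherwise. Put
\[
C_m(x,y)=\frac{(x+y)^m-x^m-y^m}{\nu(m)}.
\]
By Lazard's theorem, the universal formal group law lives over a polynomial ring $L=\bZ[u_2,u_3,\dots]$, and its part of degree $m$ is $u_mC_m$ plus a polynomial with coefficients in $\bZ[u_2,\dots,u_{m-1}]$.

Consequently, if $F\equiv G$ modulo degree $m$, then
\begin{equation}\label{bud}
F\equiv G+\alpha C_m \quad \text{modulo degree } m+1
\end{equation}
for a unique $\alpha\in R$. Given $G$ and $\alpha$, such an $F$ exists. Moreover, a triple $(F,G,\alpha)$ satisfying \eqref{bud} lifts along any surjection onto $R$.

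For a power series $h\in tR[\![t]\!]$ with $h'(0)\in R^\times$, let $h_*G$ be the law such that $h\colon G\to h_*G$ is an isomorphism. It is \emph{strict} if $h'(0)=1$. We have
\begin{equation}\label{coordinate}
(t+\beta t^m)_*G\equiv G+\beta\nu(m)C_m \quad \text{modulo degree } m+1.
\end{equation}

If $R$ is torsionfree, $F$ has a logarithm $\ell_F(t)=\sum_{j\geq 1}b_jt^j$ over $R\otimes\bQ$, with $b_1=1$. In this case, \eqref{bud} reads
\begin{equation}\label{log bud}
\ell_F(t)\equiv \ell_G(t)-\frac{\alpha}{\nu(m)}t^m \quad \text{modulo degree } m+1.
\end{equation}

The $F$-sum of $d$ variables is a symmetric power series, hence a power series in their elementary symmetric functions. Evaluating it at the roots of $X^d-t$ gives a series $f_d(t)\in tR[\![t]\!]$. This is Cartier's $d$-th Frobenius operator applied to the curve $t$. If $R$ is torsionfree, then
\begin{equation}\label{Frobenius}
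\ell_F(f_d(t))=d\sum_{j\geq 1}b_{dj}t^j.
\end{equation}

\subsection{The \texorpdfstring{$F$}{F}-trace}
Choose a closed path $\pi$ representing each primitive cycle. Every element of $P_\natural$ without constant term is uniquely of the form $\sum_\pi|g_\pi(\pi)|$ with $g_\pi\in tR[\![t]\!]$.

A \emph{necklace} of length $d$ is a sequence $(w_1,\dots,w_d)$, up to rotation, of closed paths of positive length based at a common vertex. It is \emph{aperiodic} if its $d$ rotations are distinct.

\begin{const}[The $F$-trace]\label{F-trace}
Let $F$ be a formal group law over $R$, and let $s=\sum_w s_ww$ be a diagonal element of $J$. For an aperiodic necklace $\eta=(w_1,\dots,w_d)$, write $|w_1\cdots w_d|=|\pi^m|$ with $\pi$ primitive, and set
\[
\pi(\eta)=\pi, \qquad g_\eta(t)=f_d(s_{w_1}\cdots s_{w_d}\,t^m).
\]
Let $g_\pi$ be the $F$-sum of the series $g_\eta$ with $\pi(\eta)=\pi$. It converges, as only finitely many $\eta$ give the same pair $(\pi,m)$. We define
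\[
\tr_F(s)\coloneqq\sum_\pi|g_\pi(\pi)|\in P_\natural.
\]
This is compatible with arbitrary change of the ring $R$.
\end{const}

For torsionfree $R$, put
\[
\Log_F\Bigl(\sum_\pi|g_\pi(\pi)|\Bigr)=\sum_\pi|\ell_F(g_\pi(\pi))|\in P_{R\otimes\bQ,\natural}.
\]
Since $\ell_F(t)=t+\cdots$, this map is \emph{triangular}: the lowest nonzero homogeneous parts of $\xi-\xi'$ and $\Log_F\xi-\Log_F\xi'$ are equal.

\begin{lem}\label{ghost}
If $R$ is torsionfree, then $\Log_F(\tr_F(s))=|\ell_F(s)|$. In particular, $\tr_F(s)=0$ if and only if $|\ell_F(s)|=0$.
\end{lem}

\begin{proof}
Expand $s^n$ as a sum over sequences of $n$ closed paths, and group the sequences into orbits under rotation. An orbit of size $d$ is the $(n/d)$-fold repetition of an aperiodic necklace of length $d$. Hence
\[
|s^n|=\sum_{d\mid n}\ \sum_{\eta=(w_1,\dots,w_d)} d\,(s_{w_1}\cdots s_{w_d})^{n/d}\,\bigl|(w_1\cdots w_d)^{n/d}\bigr|,
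\]
where $\eta$ runs over aperiodic necklaces. Multiply by $b_n$ and sum over $n$. By \eqref{Frobenius}, we obtain
\[
|\ell_F(s)|=\sum_\eta\bigl|\ell_F(g_\eta(\pi(\eta)))\bigr|.
\]
The claim follows because $\ell_F$ turns $F$-sums into sums.
\end{proof}

\begin{rem}
The expansion of $|s^n|$ above is classical; it underlies Amitsur's formula for the characteristic polynomial of a sum \cite{Ami}. Compare also the noncommutative Witt vectors of \cite{Hes}. For the additive law, the lemma gives $\tr_{\Ga}(s)=|s|$ over torsionfree rings, and hence over all rings.
\end{rem}

For $m\geq 2$, set
\[
\tau_m\coloneqq \frac{|\mu^m|}{\nu(m)}\in (P_{\bZ,\natural})_{2m}.
\]
This is integral, because $|\mu|=0$ and, in characteristic $p$, the class $|x^p|$ depends only on $|x|$.

\begin{prop}\label{properties}
Let $F$ be a formal group law over any ring $R$, and let $s\in J$ be diagonal.
\begin{enumerate}
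    \item If $c\in J^n$ is diagonal, $n\geq 1$, then $\tr_F(s+c)\equiv\tr_F(s)+|c|$ modulo degree $n+1$.
    \item If $(F,G,\alpha)$ satisfies \eqref{bud} and $r$ is a relation, then
    \[
    \tr_F(r)\equiv\tr_G(r)-\alpha\tau_m \quad \text{modulo degree } 2m+1.
    \]
    \item Suppose $\tr_F(s)=0$. Then $\tr_F(\phi(s))=0$ for every continuous $R$-algebra endomorphism $\phi$ of $P$ that permutes the $e_i$ and preserves $J$. Also, $\tr_G(h(s))=0$ for every isomorphism $h\colon F\to G$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) and (2), all the data lift to a torsionfree ring, so we may assume $R$ is torsionfree. Then (1) follows from triangularity and the congruence $|\ell_F(s+c)|\equiv|\ell_F(s)|+|c|$ modulo degree $n+1$.

For (2), note that $\tr_F(r)\equiv|\mu|=0$ modulo degree $3$ by (1). So, by \eqref{log bud}, the maps $\Log_F$ and $\Log_G$ agree on $\tr_F(r)$ modulo degree $3m$. Using \eqref{log bud} once more, we get
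\[
\Log_G\tr_F(r)\equiv|\ell_F(r)|\equiv|\ell_G(r)|-\alpha\tau_m=\Log_G\tr_G(r)-\alpha\tau_m
\]
modulo degree $2m+1$. Triangularity gives (2).

For (3), take a surjection $\widetilde{R}\to R$ from a torsionfree ring in which $h'(0)$ has an invertible lift. Choose lifts $\widetilde{F}$, $\widetilde{s}$, $\widetilde{\phi}$ and an invertible lift $\widetilde{h}$. The coefficients of $\tr_{\widetilde{F}}(\widetilde{s})$ lie in the kernel of $\widetilde{R}\to R$. By (1), we can correct the lift $\widetilde{s}$ degree by degree so that $\tr_{\widetilde{F}}(\widetilde{s})=0$. Thus we may again assume $R$ is torsionfree. Both claims now follow from Lemma \ref{ghost}, since $\phi$ acts on $P_\natural$ and $\ell_G\circ h=h'(0)\ell_F$.
\end{proof}

\section{\texorpdfstring{$F$}{F}-preprojective algebras}
A continuous $R$-algebra automorphism of $P$ is \emph{strict} if it fixes each $e_i$ and is the identity on $J/J^2$. To give one is to add to each arrow a parallel element of $J^2$.

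\begin{lem}\label{commutators}
Let $r$ be a relation, and let $n\geq 3$.
\begin{enumerate}
    \item For each $a\in\overline{Q}$, let $y_a\in J^{n-1}$ be parallel to $a^*$. The strict automorphism given by $\phi(a^*)=a^*+\eps(a)y_a$ satisfies
    \[
    \phi(r)\equiv r+\sum_a[a,y_a] \mod J^{n+1}.
    \]
    \item Every diagonal element $c$ of degree $n$ with $|c|=0$ is of the form $\sum_a[a,y_a]$, with $y_a$ as in (1).
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $J^{n+1}$, only the first order variation of $\mu$ contributes to $\phi(r)-r$. This variation is $\sum_a\eps(a)[a,\phi(a^*)-a^*]$, which proves (1). For (2), $c$ is a linear combination of differences $aw-wa$ between a closed path and its rotation by one arrow.
\end{proof}

\begin{defn}
An \emph{$F$-relation} is a relation $r$ with $\tr_F(r)=0$.
\end{defn}

\begin{prop}[Existence and uniqueness]\label{existence}
For every formal group law $F$, there is an $F$-relation, and the $F$-relations form a single orbit under strict automorphisms. If $r$ is a relation with $\tr_F(r)\equiv 0$ modulo degree $n$, then some $F$-relation is congruent to $r$ modulo $J^n$.
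\end{prop}

\begin{proof}
Any relation satisfies $\tr_F(r)\equiv 0$ modulo degree $3$. Suppose that this holds modulo degree $n\geq 3$. Choose a diagonal $c$ of degree $n$ such that $|c|$ is the degree $n$ part of $\tr_F(r)$. Then $\tr_F(r-c)\equiv 0$ modulo degree $n+1$ by Proposition \ref{properties} (1). Repeating this gives an $F$-relation.

Strict automorphisms preserve $F$-relations by Proposition \ref{properties} (3). Suppose two $F$-relations agree modulo $J^n$. By Proposition \ref{properties} (1), the degree $n$ part $c$ of their difference satisfies $|c|=0$. By Lemma \ref{commutators}, they agree modulo $J^{n+1}$ after applying to one of them a strict automorphism that is the identity modulo $J^{n-1}$. The composite of these automorphisms converges.
\end{proof}

\begin{defn}[$F$-preprojective algebras]
We set $\Pi_F(Q)=P/(r)$, where $r$ is an $F$-relation. It is well defined up to strict isomorphism, and compatible with completed base change.
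\end{defn}

\begin{cor}\label{invariance}
If $F$ and $G$ are isomorphic (resp.\ strictly isomorphic), then so are $\Pi_F(Q)$ and $\Pi_G(Q)$. In particular, $\Pi_F(Q)\cong\Pi(Q)$ over a $\bQ$-algebra.
\end{cor}

\begin{proof}
Let $h\colon F\to G$ be an isomorphism, $\lambda=h'(0)$, and $r$ an $F$-relation. Then $h(r)$ generates $(r)$ and is congruent to $\lambda\mu$ modulo $J^3$. Apply the automorphism that multiplies the arrows of $Q$ by $\lambda^{-1}$ and fixes their reverses. By Proposition \ref{properties} (3), it takes $h(r)$ to a $G$-relation.
\end{proof}

\begin{exam}\label{multiplicative}
Clearly $\mu$ is a $\Ga$-relation. Let $\Gm(x,y)=x+y+xy$, whose logarithm is $\log(1+t)$. The element $\rho-1$ is a relation over $\bZ$, and the Baker--Campbell--Hausdorff formula gives
\[
|\log\rho|=\sum_{a\in Q}\bigl(|\log(1+aa^*)|-|\log(1+a^*a)|\bigr)=0.
\]
So $\rho-1$ is a $\Gm$-relation over $\bZ$, and therefore over every ring. That is, $\Lambda(Q)=\Pi_{\Gm}(Q)$.
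\end{exam}

\section{The obstruction classes}
\subsection{A numerical invariant}
In this subsection, the base is a field $k$. If $s$ is a relation, the image of $J$ is the Jacobson radical of $A=P/(s)$. Hence
\[
t_n(A)\coloneqq\dim_k A/(J^{n+1}+[A,A])
\]
is an invariant of the $k$-algebra $A$, and even of $A/J^{n+1}$.

For $a\in Q$, the coefficient of $|aa^*|$ in $\sum_i\lambda_i|\mu_i|$ is $\lambda_{h(a)}-\lambda_{t(a)}$. As $Q$ is connected, it follows that
\begin{equation}\label{connected}
\sum_i\lambda_i|\mu_i|=0 \quad\Longleftrightarrow\quad \text{all the $\lambda_i$ are equal}.
\end{equation}

\begin{lem}\label{dimension}
Let $n\geq 3$, let $s$ be a relation with $|s|\equiv 0$ modulo degree $n$, and let $\gamma$ be the degree $n$ part of $|s|$. Put $A=P/(s)$. Then $A/J^n\cong\Pi(Q)/J^n$, and
\[
t_n(A)=
\begin{cases}
t_n(\Pi(Q)) & \text{if $\gamma=0$ in $H_n\otimes k$}, \\
t_n(\Pi(Q))-1 & \text{otherwise}.
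\end{cases}
\]
\end{lem}

\begin{proof}
Strict automorphisms preserve the hypothesis and do not change $\gamma$. Applying Lemma \ref{commutators} in degrees $3,\dots,n-1$, we may assume that $s\equiv\mu+c \bmod J^{n+1}$, where $c$ has degree $n$ and $|c|=\gamma$. This proves the first claim.

Modulo $J^{n+1}$, the ideal $(s)$ is spanned by the elements $\mu_i+e_ic$ together with the parts of $(\mu)$ of degrees $3,\dots,n$. Therefore $A/(J^{n+1}+[A,A])$ is the cokernel of
\[
\bigoplus_i k\longrightarrow (P_\natural)_{\leq 2}\oplus\bigoplus_{j=3}^nH_j\otimes k, \qquad
(\lambda_i)\longmapsto\sum_i\lambda_i\bigl(|\mu_i|+|e_ic|\bigr).
\]
By \eqref{connected}, the kernel has dimension $1$ if $\gamma=0$ in $H_n\otimes k$, and dimension $0$ otherwise. The algebra $\Pi(Q)$ is the case $c=0$.
\end{proof}

\subsection{Nonvanishing}
We use the following computation.

\begin{thm}[Schedler \cite{Sch}]\label{Schedler}
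\
\begin{enumerate}
    \item Let $Q$ be wild. If $n=2m$ with $m=p^h$, $p$ prime and $h\geq 1$, then the torsion subgroup of $H_n$ is cyclic of order $p$, generated by $\tau_m$. For all other $n$, the group $H_n$ is torsionfree.
    \item If $Q$ is Dynkin or extended Dynkin and $p$ is good for $Q$, then no $H_n$ has $p$-torsion.
\end{enumerate}
\end{thm}

The Dynkin case of (2) goes back to \cite{MOV}. Since $H_n$ is finitely generated, its torsion subgroup is a direct summand. So, for wild $Q$, any $m\geq 2$, any ring $R$ and $\alpha\in R$, we have
\begin{equation}\label{order}
\alpha\tau_m=0 \text{ in } H_{2m}\otimes R \quad\Longleftrightarrow\quad \alpha\in\nu(m)R.
\end{equation}

For the other quivers we need the following supplement.

\begin{lem}\label{bad}
If $Q$ is Dynkin or extended Dynkin and $p$ is bad for $Q$, then $\tau_p\neq 0$ in $H_{2p}\otimes\bF_p$.
\end{lem}

\begin{proof}
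Deleting vertices sends $\mu$ and $\tau_p$ to the corresponding elements of the smaller quiver. The same holds for reversing an arrow, by the substitution $a\mapsto a^*$, $a^*\mapsto -a$. So we may assume that $Q$ is $D_4$, $E_6$ or $E_8$, according as $p=2,3$ or $5$, with all arrows pointing towards the central vertex $0$. The $j$-th arm has $n_j-1$ further vertices, where
\[
(n_1,n_2,n_3)=(2,2,2),\ (2,3,3),\ (2,3,5)
\]
respectively. Note that $n_j\leq n_3=p$. Put
\[
B=\bF_p\langle x_1,x_2\rangle/(x_1^{n_1},\,x_2^{n_2},\,(x_1+x_2)^p), \qquad x_3=-x_1-x_2.
\]

Place the right $B$-module $B$ at the vertex $0$, and $x_j^mB$ at the $m$-th vertex of the $j$-th arm. Let the arrows of that arm act by inclusion, and their reverses by left multiplication by $x_j$. Then $\mu$ acts as zero, so we obtain a homomorphism $\theta\colon e_0\Pi(Q)e_0\to B$ on each graded piece. It sends a closed path of length $2d$ that stays in the $j$-th arm to $x_j^d$. Here and below, each arm is taken to include $0$.

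There is exactly one cyclic word $w$ of length $p$ in $x_1,x_2$ that contains neither $x_1^{n_1}$ nor $x_2^{n_2}$, namely
\[
w=x_1x_2, \qquad x_1x_2^2, \qquad x_1x_2x_1x_2^2
\]
respectively. It occurs $p$ times in $(x_1+x_2)^p$. Hence the coefficient of $w$ defines a trace $\sigma\colon B\to\bF_p$. Define a linear form $\sigma'$ on $(P_\natural)_{2p}$ as follows. On a cycle through $0$, it is $\sigma\theta$ applied to any representative based at $0$. On other cycles it is zero. As $x_j^p=0$, it kills every cycle contained in one arm.

Let $v$ be a closed path of length $2p-2$. If $v$ passes through $0$, then $|v\mu|$ is represented by an element of $e_0(\mu)e_0$. If not, every cycle in $|v\mu|$ is contained in one arm. In both cases $\sigma'(|v\mu|)=0$, so $\sigma'$ factors through $H_{2p}\otimes\bF_p$.

The cycles in $\tau_p$ not contained in one arm all come from $\mu_0^p$. They correspond to the nonconstant cyclic words of length $p$ in $x_1,x_2,x_3$, each with coefficient $1$. Over $\bZ$, the sum of these cyclic words is
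\[
\tfrac1p\bigl((x_1+x_2+x_3)^p-x_1^p-x_2^p-x_3^p\bigr).
\]
After substituting $x_3=-x_1-x_2$, the coefficient of $w$ is $-(-1)^p$. Thus $\sigma'(\tau_p)\neq 0$.
\end{proof}

\begin{prop}[The height]\label{height}
Let $F$ be a formal group law of finite height $h$ over a field $k$ of characteristic $p$, and put $q=p^h$. Then $\Pi_F(Q)/J^{2q}\cong\Pi(Q)/J^{2q}$. If $\tau_q\neq 0$ in $H_{2q}\otimes\bF_p$, then $\Pi_F(Q)/J^{2q+1}\not\cong\Pi(Q)/J^{2q+1}$.
\end{prop}

\begin{proof}
By \cite{Laz}, $F$ is isomorphic to a law congruent to $x+y+\alpha C_q$ modulo degree $q+1$, with $\alpha\neq 0$. By Corollary \ref{invariance}, we may replace $F$ by this law. Proposition \ref{properties} (2) gives $\tr_F(\mu)\equiv-\alpha\tau_q$ modulo degree $2q+1$. So there is an $F$-relation $r\equiv\mu \bmod J^{2q}$, and $|r|\equiv\alpha\tau_q$ modulo degree $2q+1$ by Proposition \ref{properties} (1). Now apply Lemma \ref{dimension}.
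\end{proof}

\section{Integral forms}

\begin{prop}\label{normal form}
Let $R$ be a domain with fraction field $K$ of characteristic $0$. Let $r\in P_R$ be a relation such that $P_K/(r)\cong P_K/(\mu)$ as $K$-algebras.
\begin{enumerate}
    \item If $Q$ is wild, then the ideal $(r)$ of $P_R$ is generated by an $F$-relation for some formal group law $F$ over $R$.
    \item If $Q$ is Dynkin or extended Dynkin and its bad primes are invertible in $R$, then $(r)$ is generated by a $\Ga$-relation.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $F=\Ga$. Suppose that $\tr_F(r)\equiv 0$ modulo degree $n$, which holds for $n=3$. Let $\gamma$ be the degree $n$ part of $\tr_F(r)$.

Over $K$, the relation $s=\ell_F(r)$ generates the same ideal as $r$. By Lemma \ref{ghost}, $|s|\equiv\gamma$ modulo degree $n+1$. So Lemma \ref{dimension} and the hypothesis show that $\gamma=0$ in $H_n\otimes K$. Since $R\subset K$, the image of $\gamma$ in $H_n\otimes R$ lies in $(H_n)_{\textnormal{tors}}\otimes R$. By Theorem \ref{Schedler}, we can write
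\[
\gamma=|x\mu|+\alpha\tau_m
\]
with $x$ diagonal of degree $n-2$ and $\alpha\in R$, where the second term is present only in case (1) and only if $n=2m$.

Replace $r$ by $(1-x)r$. If the second term is present, also replace $F$ by a law congruent to $F+\alpha C_m$ modulo degree $m+1$. By Proposition \ref{properties} (1) and (2), we now have $\tr_F(r)\equiv 0$ modulo degree $n+1$. As $n\to\infty$, the laws converge to a law $F$, and the relations converge to an $F$-relation of the form $ur$ with $u$ a unit.
\end{proof}

\begin{cor}\label{tame}
Let $Q$ be Dynkin or extended Dynkin, and let $N$ be the product of its bad primes. For any formal group law $F$ over a $\bZ[1/N]$-algebra, $\Pi_F(Q)$ is strictly isomorphic to $\Pi(Q)$.
\end{cor}

\begin{proof}
It suffices to treat the universal law over the domain $L[1/N]$. Proposition \ref{normal form} (2) applies by Corollary \ref{invariance}, and we conclude by Proposition \ref{existence}.
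\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Example \ref{multiplicative}, $\Lambda(Q)=\Pi_{\Gm}(Q)$. If $Q$ is Dynkin or extended Dynkin and $p$ is good, apply Corollary \ref{tame}. In all other cases, $\tau_p\neq 0$ in $H_{2p}\otimes\bF_p$, by \eqref{order} or Lemma \ref{bad}. Since $\Gm$ has height $1$, the remaining assertions follow from Proposition \ref{height}.
\end{proof}

\section{Recovering the formal group}
Proposition \ref{height} only detects the height of $F$. To recover $F$ itself, we compare two generators of the same ideal. This uses two facts about the ideal $(\mu)$, proved in the Appendix.

\begin{prop}\label{same ideal}
Let $Q$ be wild and $R$ any ring. If an $F$-relation $r$ and a $G$-relation $r'$ generate the same ideal $\fa$, then $F$ and $G$ are strictly isomorphic.
\end{prop}

\begin{proof}
We keep $(F,r)$ fixed and modify $(G,r')$ by two operations:
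\begin{itemize}
    \item[(i)] replace $(G,r')$ by $(h_*G,h(r'))$, where $h=t+\beta t^m$ and $m\geq 2$;
    \item[(ii)] replace $r'$ by $\phi(r')$, where $\phi$ is strict and $\phi(a)-a\in\fa$ for every arrow $a$.
\end{itemize}
By Proposition \ref{properties} (3), the new $r'$ is a $G$-relation for the new $G$. It still generates $\fa$. For (ii), this holds because $\phi(x)\equiv x \bmod \fa$ for all $x$, so that $\phi(\fa)=\fa$.

We shall arrange inductively, for every $n\geq 3$, that
\begin{center}
$(*)_n$: $r\equiv r' \bmod J^n$, and $F$, $G$ agree in all degrees $<n/2$.
\end{center}
The condition $(*)_3$ holds at the start. Assume $(*)_n$, and let $y$ be the degree $n$ part of $r-r'$. Since $r-r'\in\fa$, Corollary \ref{flat} shows that $y\in(\mu)$.

\emph{Step 1.} Suppose $n=2m$, and define $\alpha$ by \eqref{bud}. By Proposition \ref{properties} (1) and (2),
\[
0=\tr_F(r)\equiv\tr_G(r)-\alpha\tau_m\equiv|y|-\alpha\tau_m \quad \text{modulo degree } n+1.
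\]
Hence $\alpha\tau_m=0$ in $H_n\otimes R$, and $\alpha=\beta\nu(m)$ for some $\beta$ by \eqref{order}. Apply (i) with this $\beta$, and update $y$. This preserves $(*)_n$ and makes $\alpha=0$, by \eqref{coordinate}.

Thus, for either parity of $n$, we may assume that $F$ and $G$ agree in all degrees $\leq n/2$. Then $\tr_F(r)\equiv\tr_G(r)$ modulo degree $n+1$, and so $|y|=0$.

\emph{Step 2.} By Proposition \ref{kernel}, we can write
\[
y=\beta\mu^m+\sum_a[a,y_a],
\]
where $y_a\in(\mu)$ has degree $n-1$ and is parallel to $a^*$. The first term occurs only if $n=2m$, and then $\nu(m)\beta=0$.

Operation (i) with this $\beta$ removes the first term. By \eqref{coordinate}, it does not change $G$ in degrees $\leq m$. Next, replace $\mu$ by $r$ in an expression for $y_a$. This gives $\widetilde{y}_a\in\fa$, parallel to $a^*$, with $\widetilde{y}_a\equiv y_a \bmod J^n$. By Lemma \ref{commutators}, operation (ii) with $\phi(a^*)=a^*+\eps(a)\widetilde{y}_a$ removes the second term. We have reached $(*)_{n+1}$.

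For each $m$, operation (i) is used at most twice. So the composite of the coordinate changes converges to a strict isomorphism from the original $G$ to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recover}]
The ``if'' parts are Corollary \ref{invariance}. Write $\Pi_F(Q)=P/(r)$ and $\Pi_G(Q)=P/(r')$.

(1) A strict isomorphism lifts, arrow by arrow, to a strict automorphism $\phi$ of $P$ that carries $(r)$ onto $(r')$. Apply Proposition \ref{same ideal} to the $F$-relation $\phi(r)$ and to $r'$.

(2) An isomorphism preserves the Jacobson radical, so it is continuous, and it permutes the idempotents $e_i$ modulo the radical. Two complete systems of orthogonal idempotents that agree modulo the radical are conjugate. So we may assume that it permutes the $e_i$. It then lifts to a continuous endomorphism $\phi$ of $P$ that permutes the $e_i$ and preserves $J$. This lift is bijective on $J/J^2$, hence an automorphism, and it carries $(r)$ onto $(r')$.

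The degree $2$ part of $\phi(r)\in(r')$ has the form $\sum_i\lambda_i\mu_i$. It is the image of $\mu$ under the linear part of $\phi$, so it is nonzero and its class in $P_\natural$ vanishes. By \eqref{connected}, it equals $\lambda\mu$ with $\lambda\neq 0$. By Proposition \ref{properties} (3), $\lambda^{-1}\phi(r)$ is an $F'$-relation for the law $F'(x,y)=\lambda^{-1}F(\lambda x,\lambda y)$. Proposition \ref{same ideal} gives $F\cong F'\cong G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
The map is well defined by Corollary \ref{invariance}, surjective by Proposition \ref{normal form} (1), and injective by Theorem \ref{recover} (1).
\end{proof}

\appendix
\section{Complements on preprojective algebras}
Throughout, $Q$ is wild. Let $T$ be the uncompleted path algebra of $\overline{Q}$ over $\bZ$. Let $S$ and $V$ be its parts of degrees $0$ and $1$, let $I\subset T$ be the ideal generated by $\mu$, and put $\Pi=T/I$. We use two known results.
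\begin{itemize}
    \item Over every field, the matrix Hilbert series of the preprojective algebra is $\mathsf{h}=(1-Ct+t^2)^{-1}$, where $C$ is the adjacency matrix of $\overline{Q}$ \cite{EE}. In particular, $\Pi$ is a free abelian group.
    \item The center of $\Pi\otimes\mathbb{C}$ is $\mathbb{C}$ \cite{CBEG}; see also \cite{Sch}.
\end{itemize}
The arguments below are in the style of the theory of noncommutative complete intersections \cite{EG}, where Lemma \ref{basis} is standard.

\subsection{A basis}
Choose a set $X$ of homogeneous elements of $T$, each lying in some $e_iTe_j$, that maps to a basis of $\Pi$.

\begin{lem}\label{basis}
The products $x_0\mu x_1\cdots\mu x_m$, for $m\geq 0$ and composable $x_0,\dots,x_m\in X$, form a basis of $T$. Those with $m\geq l$ span $I^l$. Hence
\[
I^{m-1}/I^m\cong\Pi\otimes_S\cdots\otimes_S\Pi \qquad (m \text{ factors})
\]
as $\Pi$-bimodules.
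\end{lem}

\begin{proof}
The products with exactly $l$ factors $\mu$ span $I^l$ modulo $I^{l+1}$, which gives the spanning statements. The number of products is given by the series
\[
\sum_{m\geq 0}\mathsf{h}(t^2\mathsf{h})^m=(\mathsf{h}^{-1}-t^2)^{-1}=(1-Ct)^{-1}.
\]
This is the Hilbert series of $T$, so they form a basis.
\end{proof}

\begin{cor}\label{flat}
Let $r$ be a relation over any ring. The degree $n$ part of an element of $(r)\cap J^n$ lies in $(\mu)$.
\end{cor}

\begin{proof}
The products $x_0rx_1\cdots rx_m$ form a topological basis of $P$, since their lowest terms form a basis. Inserting $r$ between two such products gives zero or another such product. So $(r)$ is the closed span of those with $m\geq 1$, and the claim follows.
\end{proof}

\begin{lem}\label{central}
Let $m\geq 1$, and let $z\in I^{m-1}/I^m$ be diagonal and homogeneous of positive degree. If $z$ commutes with every arrow, then $z=0$.
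\end{lem}

\begin{proof}
For $m=1$, this is the statement about the center. Let $m\geq 2$. The presentation of $\Pi$ gives an exact sequence
\[
\Pi\longrightarrow V\otimes_S\Pi\longrightarrow\Pi\longrightarrow S\longrightarrow 0,
\]
whose first map is $x\mapsto\sum_a\eps(a)a\otimes a^*x$. The formula for $\mathsf{h}$ shows that this map is injective. In other words, no nonzero element of $\Pi$ is killed on the left by all arrows.

Decompose $z\in\Pi\otimes_S\cdots\otimes_S\Pi$ by the degree of the first factor. Left multiplication by an arrow raises this degree, while right multiplication preserves it. So the top component of $z$ is killed on the left by all arrows, and it must vanish.
\end{proof}

\subsection{Commutators in the ideal}

\begin{prop}\label{kernel}
Let $R$ be any ring, and let $y\in(\mu)\subset P_R$ be diagonal of degree $n\geq 3$, with $|y|=0$. Then
\[
y=\beta\mu^m+\sum_a[a,y_a],
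\]
where $y_a\in(\mu)$ has degree $n-1$ and is parallel to $a^*$. The first term occurs only if $n=2m$, and then $\nu(m)\beta=0$.
\end{prop}

\begin{proof}
Put $M=I/[T,I]$. We first show that $M_n\to(P_{\bZ,\natural})_n$ is injective. Let $y\in I^l$, $l\geq 1$, have degree $n$ and satisfy $|y|=0$. It suffices to prove that $y\in I^{l+1}+[T,I]$, since $I^l$ vanishes in degree $n$ for large $l$.

Let $E$ be the free abelian group on the cyclically composable tuples $(x_1,\dots,x_l)$ of elements of $X$. Modulo $I^{l+1}+[T,I]$, the element $y$ is the image of some $\xi\in E$ under
\[
(x_1,\dots,x_l)\longmapsto\mu x_1\mu x_2\cdots\mu x_l.
\]
Let $\sigma$ denote the rotation of tuples. This map sends $(1-\sigma)E$ into $[T,I]$.

Consider the cyclic derivatives $\partial_a|w|=\sum_{w=uav}vu$. They send $|I^{l+1}|$ into $I^l$. When we differentiate $|\mu x_1\cdots\mu x_l|$, the terms in which $\partial_a$ falls on some $x_j$ also lie in $I^l$. The remaining terms give
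\[
\partial_a|\mu x_1\cdots\mu x_l|\equiv\eps(a)\Bigl[a^*,\ \sum_{j\in\bZ/l}x_j\mu x_{j+1}\cdots\mu x_{j+l-1}\Bigr] \mod I^l.
\]
By Lemma \ref{basis}, $E$ embeds in the diagonal part of $I^{l-1}/I^l$. Since $\partial_a|y|=0$ for all $a$, the image of $(1+\sigma+\cdots+\sigma^{l-1})\xi$ commutes with all arrows. It has degree $n-2>0$, so it vanishes by Lemma \ref{central}. Thus the coefficients of $\xi$ sum to zero on each $\sigma$-orbit of tuples, which means that $\xi\in(1-\sigma)E$. This proves injectivity.

We now have an exact sequence
\[
0\longrightarrow M_n\longrightarrow(P_{\bZ,\natural})_n\longrightarrow H_n\longrightarrow 0
\]
whose middle term is free. So the kernel of $M_n\otimes R\to(P_{R,\natural})_n$ is $\operatorname{Tor}_1^{\bZ}(H_n,R)$. By Theorem \ref{Schedler} (1), it vanishes unless $n=2m$ with $m$ a power of a prime $p$. In that case, since $p\tau_m=|\mu^m|$, it consists of the elements $\beta\mu^m$ with $p\beta=0$.

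As $\Pi$ is free, $I\otimes R$ is the ideal generated by $\mu$ over $R$. Hence the given $y$ is congruent to such a $\beta\mu^m$ modulo $[T\otimes R,I\otimes R]$. By the identity $[uv,z]=[u,vz]+[v,zu]$, this module is spanned by the elements $[e_i,z]$ and $[a,z]$ with $z\in I\otimes R$. Taking diagonal parts gives the required expression.
\end{proof}

\end{document}
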